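\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sC{\mathcal{C}}
\newcommand\sL{\mathcal{L}}
\newcommand\sO{\mathcal{O}}
\newcommand\sP{\mathcal{P}}
\newcommand\sT{\mathcal{T}}
\newcommand\sV{\mathcal{V}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
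\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}

\title[The structure of Alexander modules]{Mixed Hodge structures and the structure of multivariable Alexander modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elduque, Herrad\'on Cueto, Maxim and Wang constructed a mixed Hodge structure on the maximal Artinian submodule of each cohomological Alexander module of a variety mapping to a torus. We extend their theorem to the whole module, in homology and in cohomology, and we determine what it forces on that module. Near every character, an Alexander module is the product of a graded module with a torsion translate of a subtorus. Conversely, every module with this property is a direct summand of an Alexander module of a smooth affine variety. An example shows that passing to summands is necessary. We also find the optimal nilpotence bound at every associated prime of a cohomological Alexander module.
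\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Let $\Gamma$ be a lattice of rank $n$, let $T=\Gamma\otimes\C^*$, and let $\pi\colon\wt T\to T$ be the universal cover, with a base point $\tilde b$ lying over $b\in T$. Put $A=\Q[\Gamma]$, with basis $t^\gamma$ for $\gamma\in\Gamma$. The sheaf $\sL=\sL_T=\pi_!\Q$ is a local system of free $A$-modules of rank one.

Varieties are complex, and may be singular or reducible. For a morphism $f\colon X\to T$, put $\sL_X=f^*\sL$ and $\wt X=X\times_T\wt T$. The \emph{Alexander modules} of $(X,f)$ are the finitely generated $A$-modules
\[
H^i(X,\sL_X)\qquad\text{and}\qquad H_i(X,\sL_X)=H_i(\wt X,\Q).
\]
More generally, a module is \emph{of Hodge origin} if it is given as $H^i(X,K\otimes\sL_X)$ or $H^i_c(X,K\otimes\sL_X)$, where $K$ underlies a bounded complex of mixed Hodge modules on $X$. The constant sheaf and the dualizing complex give the two kinds of Alexander modules.

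Write $S_0M$ for the maximal Artinian submodule of $M$. The main theorem of \cite{EHMW} puts a natural mixed Hodge structure (MHS) on $S_0H^i(X,\sL_X)$. It shows that $\Gamma$ acts quasi-unipotently on this submodule, with logarithms of type $(-1,-1)$. The submodule is often small; it vanishes, for instance, when $f$ is not dominant. This paper is about the whole module.

Let $T^\vee=\Hom(\Gamma,\C^*)$. A \emph{torsion coset} is a translate of a subtorus of $T^\vee$ by a point of finite order. For $\chi\in T^\vee$, let $\wh\sO_\chi$ be the completed local ring, and put
\[
\wh M_\chi=M\otimes_A\wh\sO_\chi,\qquad E_\chi=(\ker\chi)\otimes\Q .
\]
Sending $\gamma\in\ker\chi$ to the power series $\log t^\gamma$ defines a flat map $\C\otimes\Sym E_\chi\to\wh\sO_\chi$. The image of $E_\chi$ cuts out the smallest torsion coset through $\chi$.

\begin{defn}\label{def:conical}
A finitely generated $A$-module $M$ is \emph{conical} if, for every $\chi\in T^\vee$, there is a finitely generated graded module $V$ over the polynomial ring $\C\otimes\Sym E_\chi$ such that
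\[
\wh M_\chi\cong V\otimes_{\C\otimes\Sym E_\chi}\wh\sO_\chi .
\]
We call $V$ a \emph{local model} of $M$ at $\chi$.
\end{defn}

An Artinian module is conical exactly when it is quasi-unipotent and each generalized eigenspace has a grading in which the logarithms of monodromy have degree one. In general the condition is much stronger than a condition on supports. For example, the only associated prime of
\[
A/\big((t_1-1)^2,\ (t_2-1)-t_3(t_1-1)\big)
\]
defines a subtorus. This module is not conical, since the direction of the thickening turns as one moves along the subtorus.

\subsection{Statement of results}
Let $J_N\subset A$ be the ideal generated by the elements $t^{N\gamma}-1$.

\begin{theorem}\label{thm1}
Fix $\tilde b$. Let $M$ be an Alexander module, or any module of Hodge origin.
\begin{enumerate}
\item Each quotient $M/J_N^kM$ has a natural MHS. The projections between these quotients, and the maps of Alexander modules induced by morphisms of varieties over $T$, give morphisms of MHS. Each $\log t^{N\gamma}$ acts as a morphism of type $(-1,-1)$.
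\item Every associated prime of $M\otimes\C$, embedded or not, defines a torsion coset. If $N$ is sufficiently divisible, then $M\to\varprojlim_kM/J_N^kM$ is injective.
\item For such $N$ and for $k\gg0$, the module $S_0M$ is a sub-MHS of $M/J_N^kM$. If $M=H^i(X,\sL_X)$, this is the MHS of \cite{EHMW}, Tate twisted by $(-n)$.
\item The module $M$ is conical.
\end{enumerate}
\end{theorem}

The bound on Jordan blocks in \cite{EHMW} concerns associated primes of height $n$. The proof of Theorem~\ref{thm1} extends it to all heights, and the resulting bound is optimal.

\begin{cor}\label{cor:bound}
Let $\fp$ be an associated prime of $M=H^i(X,\sL_X)\otimes\C$ of height $c\geq1$, and put
\[
r=\min\{i,\,2\dim X-i\}-c .
\]
Then $r\geq0$, and the $\fp$-power torsion of $M_\fp$ is killed by $\fp^{r+1}$. If $X$ is smooth, it is killed by $\fp^{\lfloor r/2\rfloor+1}$. Both exponents are attained for all values of $n\geq c\geq1$, $i$ and $\dim X$ with $r\geq0$.
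\end{cor}

Our second main result is the converse of Theorem~\ref{thm1}(4).

\begin{theorem}\label{thm2}
For a finitely generated $A$-module $M$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $M$ is conical.
\item $M$ is a direct summand of some $H^i(X,\sL_X)$, with $X$ smooth, connected and affine.
\item $M$ is a direct summand of some $H_i(X,\sL_X)$, with $X$ smooth, connected and affine.
\item $M$ is a direct summand of a module of Hodge origin.
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm1}(4) implies every property that holds for all Alexander modules and passes to direct summands. It is natural to hope that every conical module is itself an Alexander module. This is false.

\begin{prop}\label{prop:example}
For each $n\geq3$ there is a conical module that is not isomorphic to a homological or cohomological Alexander module of any variety.
\end{prop}

\subsection{Sketch of the proofs}
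The truncations of $\sL$ are variations of MHS. This gives Theorem~\ref{thm1}(1), and it gives a grading at each torsion character. At other characters there is no MHS to use. There we split $T=T_1\times T_2$ so that $\chi$ is torsion on the first factor and generic on the second. The completed Mellin transformation of $T_2$ is then an exact functor from a category of finite length to free modules. Such a functor is determined by its ranks on simple objects. We can therefore move $\chi$ to a torsion character without changing the completed module.

For Theorem~\ref{thm2} it suffices to realize each local model as a summand. We first show that a local model is a summand of a graded module with compatible product structures along the flats of a hyperplane arrangement. The obstruction to compatibility is a cohomology class on the punctured spectrum, and we prove that it vanishes. We then resolve such modules by Koszul complexes, and realize the resolutions by finite diagrams of tori. Finally we replace the homotopy colimit of a diagram by a smooth variety.

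\subsection{Comparison with earlier work}
For smooth $X$ and $n=1$, a MHS on the torsion of the Alexander modules was constructed in \cite{EGHMW}. The closest work after \cite{EHMW} is that of Elduque and Herrad\'on Cueto \cite{EH}. For smooth $X$, and for maps to any semiabelian variety, they construct a MHS on the quotients in Theorem~\ref{thm1}(1) by thickening mixed Hodge complexes. The idea of using these quotients is theirs. Our version of (1) is a direct application of \cite{HZ} and \cite{Sa}. It allows singularities and coefficients, and it makes the comparison (3) possible. We do not compare it with the MHS of \cite{EH}. The main new statements here are Theorem~\ref{thm1}(4) and Theorem~\ref{thm2}.

Cohomology jump loci are finite unions of torsion cosets by work of Budur and Wang \cite{BW15,BW20}; see Esnault and Kerz \cite{EK} for an arithmetic approach. Theorem~\ref{thm1}(2) is a statement of the same kind about associated primes. Homogeneity near a distinguished character also has precedents. Dimca and Papadima \cite{DP} use positive weights to study germs of jump loci, and Lef\`evre \cite{Le} puts a MHS on jump ideals at representations underlying variations of MHS. Bhatt, Schnell and Scholze \cite{BSS} show that the Mellin transform of a simple perverse sheaf of geometric origin on an abelian variety is a linear complex near each torsion point. Theorem~\ref{thm1}(4) describes the module itself at all characters, with no purity assumption.

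The auxiliary category of Section~\ref{sec:conical} is a finitely generated variant of Greenlees's model for rational torus-equivariant spectra \cite{Gr}. The argument on the punctured spectrum was suggested by Horrocks's theory \cite{Ho}. Section~\ref{sec:tori} uses a diagram version of the correspondence of \cite{BGG}.

Our classification holds only up to direct summands, and it gives no control on $i$ or $\dim X$. We leave the following open.

\begin{que}
Which global conditions single out the Alexander modules among the conical modules? Lemma~\ref{lem:global} gives one such condition.
\end{que}

\subsection{Structure of the paper}
Section~\ref{sec:MHS} constructs the MHS, and Section~\ref{sec:Mellin} moves an arbitrary character to a torsion one. Section~\ref{sec:conical} contains the commutative algebra, and Section~\ref{sec:tori} the geometric constructions. The two theorems and the corollary are proved in Section~\ref{sec:proofs}. Proposition~\ref{prop:example} is proved in Section~\ref{sec:example}.

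We use freely the six operations on mixed Hodge modules \cite{Sa}. We also use that pure Hodge modules have semisimple underlying perverse sheaves, and that smooth mixed Hodge modules correspond to admissible variations of MHS with quasi-unipotent monodromy at infinity.

\section{Variations of mixed Hodge structure on $T$}\label{sec:MHS}

By the projection formula, a module of Hodge origin can be written as
\begin{equation}\label{eq:C}
M=H^i(C),\qquad C=R\Gamma_?(T,K\otimes\sL),
\end{equation}
where $K$ underlies a complex of mixed Hodge modules on $T$, and $?$ indicates arbitrary or compact supports. The complex $C$ is perfect, and its formation commutes with derived change of coefficients. We use the following standard consequence of the Artin--Rees lemma. If $C$ is a perfect complex over a Noetherian ring $B$ and $J$ is an ideal, then
\begin{equation}\label{eq:AR}
\varprojlim_k H^i(C)/J^kH^i(C)\cong\varprojlim_kH^i(C\otimes^L_BB/J^k).
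\end{equation}

Put $\sL_{N,k}=\sL/J_N^k\sL$. The base point identifies $\sL_b$ with $A$. By Hain and Zucker \cite{HZ}, $\sL_{1,k}$ underlies an admissible variation of MHS on which the mixed Hodge algebra $A/J_1^k$ acts. In this algebra, which is the stalk at $b$, the unit has type $(0,0)$ and each $\log t^\gamma$ has type $(-1,-1)$; see also \cite[Section 2]{EHMW}. The map $t^\gamma\mapsto[\gamma]\otimes t^\gamma$ is an isomorphism
\[
A/J_N^k\cong\Q[\Gamma/N\Gamma]\otimes A/J_1^k .
\]
Hence $\sL_{N,k}=\sL_{N,1}\otimes\sL_{1,k}$. The first factor has finite monodromy, and we give it type $(0,0)$. This makes $\sL_{N,k}$ an admissible variation, compatibly with changes of $N$ and $k$.

A \emph{lift} of a derivation $\theta$ to a module is an additive operator $\nabla$ satisfying $\nabla(am)=\theta(a)m+a\nabla m$.

\begin{prop}\label{prop:MHS}
Theorem~\ref{thm1}(1) holds, naturally in the complex of mixed Hodge modules. If $\chi$ is torsion, the Euler derivation of $\wh\sO_\chi$, which fixes $\log t^\gamma$ for all $\gamma\in\ker\chi$, lifts to $\wh M_\chi$.
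\end{prop}

\begin{proof}
The spaces $M_j=H^i_?(T,K\otimes\sL_{N,j})$ form a tower of MHS. The algebra $\Q[\Gamma/N\Gamma]$ acts on it with type $(0,0)$, and $\log t^{N\gamma}$ acts with type $(-1,-1)$. These logarithms generate $J_N/J_N^j$, so $J_N^kM_j$ is a sub-MHS. Limits of towers of finite dimensional spaces are exact, so \eqref{eq:AR} gives
\[
M/J_N^kM=\varprojlim_jM_j/J_N^kM_j .
\]
This limit is finite dimensional. For large $j$ it therefore maps isomorphically onto the stable image in $M_j/J_N^kM_j$, which is a sub-MHS. This defines the MHS, and the stated compatibilities hold because they hold for the $M_j$.

Suppose that $\chi^N=1$. Let $\nabla$ act by $-p$ on the summand $I^{p,q}$ of Deligne's splitting of $(M/J_N^kM)\otimes\C$. The splitting is functorial. So $\nabla$ commutes with the projections and with $\C[\Gamma/N\Gamma]$, and $[\nabla,\log t^{N\gamma}]=\log t^{N\gamma}$. Take the $\chi$-component and pass to the limit over $k$.
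\end{proof}

\begin{prop}\label{prop:compare}
Let $M=H^i(X,\sL_X)$, and give $S_0M$ the MHS of \cite{EHMW}. If $J_N^kS_0M=0$, then $S_0M(-n)\to M/J_N^kM$ is a morphism of MHS.
\end{prop}

\begin{proof}
We recall the construction in \cite[Sections 3--5]{EHMW}. Let $K=Rf_*\Q_X$. The maximal smooth subobject $L[n]$ of ${}^p\mathcal H^iK$ underlies a mixed Hodge submodule. The morphisms
\[
K\longleftarrow{}^p\tau_{\leq i}K\longrightarrow({}^p\mathcal H^iK)[-i]\longleftarrow L[n-i]
\]
induce two isomorphisms and an injection on $H^i(T,-\otimes\sL)$, and identify $S_0M$ with $H^n(T,L\otimes\sL)$. Poincar\'e duality identifies the latter with $H_0(\wt T,\pi^*L)=L_b$, which supplies the MHS.

By naturality, it suffices to show that the resulting bijection $L_b(-n)\to H^n(T,L\otimes\sL_{N,j})$ is a morphism of MHS for $j\geq k$. By Poincar\'e duality, the target is the $(-n)$-twist of the space of coinvariants of $L_b\otimes A/J_N^j$, with its quotient MHS. The bijection is $v\mapsto[v\otimes1]$, and $1$ has type $(0,0)$.
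\end{proof}

\section{Mellin transformation near a character}\label{sec:Mellin}

For a character $\psi$, let $L_\psi$ be the specialization of $\sL$ at $\psi$. We need the following form of the generic vanishing theorem of Gabber and Loeser \cite{GL}.

\begin{lemma}\label{lem:GV}
Let $Q$ be a simple constituent of the complexified perverse sheaf of a mixed Hodge module on $T$. There are finitely many nonzero $\gamma_j\in\Gamma$ such that $R\Gamma(T,Q\otimes L_\psi)$ and $R\Gamma_c(T,Q\otimes L_\psi)$ are concentrated in degree $0$ whenever $\psi(\gamma_j)\neq1$ for all $j$.
\end{lemma}

\begin{proof}
By Artin vanishing, it suffices to find $\gamma_j$ such that $R\Gamma_c\to R\Gamma$ is an isomorphism for these $\psi$. The existence of such $\gamma_j$ passes to cones and summands, and $Q$ is a summand of the complexification of a pure Hodge module. So we may replace $Q$ by $a_!\sV$, where $a\colon Y^\circ\to T$ is a smooth locally closed subvariety and $\sV$ is a local system with quasi-unipotent monodromy at infinity.

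Choose a smooth compactification $\overline Y$ of $Y^\circ$ with simple normal crossing boundary, such that $a$ extends to $g\colon\overline Y\to(\mathbb P^1)^n$. Then $Y=g^{-1}(T)$ is proper over $T$, and $\overline Y\setminus Y$ is a union of boundary components $D_j$. Some coordinate of $T$ has a zero or a pole along $D_j$, so a meridian of $D_j$ has nonzero image $\delta_j\in\Gamma$. Put $\gamma_j=N\delta_j$, where all local monodromy eigenvalues of $\sV$ have order dividing $N$.

If $\psi(\gamma_j)\neq1$, the monodromy of $\sV\otimes a^*L_\psi$ around $D_j$ has no eigenvalue $1$. Extend this sheaf by zero to $Y$, and take the derived direct image on $\overline Y$. Near a point of $D_j$, its stalk is the cohomology of a product with a punctured disc around $D_j$ as a factor, so it vanishes. Hence $R\Gamma_c=R\Gamma$ on $Y$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\sC$ be a $\C$-linear abelian category whose objects have finite length. Assume that it has finitely many simple objects, and that $\Hom$ and $\Ext^1$ are finite dimensional. There are exact functors $h_S$ from $\sC$ to finite dimensional vector spaces, one for each simple $S$, with the following property. If $\sO$ is a commutative $\C$-algebra and $F\colon\sC\to\sO\text{-}\mathrm{Mod}$ is exact and $\C$-linear, with each $F(S)$ free of finite rank $r_S$, then
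\[
F\cong\Big(\bigoplus_Sh_S^{\oplus r_S}\Big)\otimes_\C\sO .
\]
\end{lemma}

\begin{proof}
We use the usual construction of pro-projective covers. Put $\Pi_0=S$, and let $\Pi_{j+1}$ be the universal extension of $\Pi_j$ by $\bigoplus_{S'}S'\otimes\Ext^1(\Pi_j,S')^*$. For simple $S'$, the map $\Hom(\Pi_j,S')\to\Hom(\Pi_{j+1},S')$ is bijective, and the corresponding map on $\Ext^1$ is zero. By induction on length, $\varinjlim\Ext^1(\Pi_j,-)=0$. So $h_S=\varinjlim\Hom(\Pi_j,-)$ is exact. It takes the value $\C$ on $S$ and $0$ on the other simple objects.

The maps $F(\Pi_{j+1})\to F(\Pi_j)$ are onto, so a basis of $F(S)$ lifts to $\varprojlim F(\Pi_j)$. Each lift defines a natural transformation $h_S\otimes\sO\to F$. Their sum is a transformation of exact functors which is bijective on simple objects, hence on all objects.
\end{proof}

Fix $\chi\in T^\vee$. Let $\Gamma_1=\Gamma\cap E_\chi$, and choose a complement $\Gamma_2$. This gives $T=T_1\times T_2$ and $\chi=(\chi_1,\chi_2)$, where $\chi_1$ is torsion and $\chi_2$ is injective. In logarithmic coordinates,
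\[
\wh\sO_{\chi_1}=\C[[x]],\qquad\wh\sO_{\chi_2}=\C[[y]],\qquad\wh\sO_\chi=\C[[x,y]],
\]
where the tuple $x$ is a basis of $E_\chi$.

\begin{prop}\label{prop:move}
Let $M$ be of Hodge origin. There is a $\Q[\Gamma_1]$-module $M'$ of Hodge origin, and a direct summand $V'$ of $\wh{M'}_{\chi_1}$, such that $\wh M_\chi\cong V'\otimes_{\C[[x]]}\C[[x,y]]$. If $M=H^i(X,\sL_X)$, one can take for $M'$ the $i$-th cohomological Alexander module of $X'\to T_1$, for a finite \'etale cover $X'$ of $X$.
\end{prop}

\begin{proof}
Use the notation of \eqref{eq:C}. Let $p,q$ be the projections to $T_1,T_2$, let $B_k=\C[[x]]/(x)^k$, and put
\[
K_k=Rq_?\big(K\otimes p^*(\sL_{T_1}\otimes_{\Q[\Gamma_1]}B_k)\big),\qquad Q_k={}^p\mathcal H^iK_k .
\]
Here $q_?$ is $q_*$ or $q_!$, according to the supports. The $Q_k$ form a tower of perverse sheaves with an action of $\C[[x]]$. Let $\sC$ be the Serre subcategory of complex perverse sheaves on $T_2$ generated by the perverse cohomology sheaves of $K_1$. Each $K_k$ is an iterated extension of copies of $K_1$, so its perverse cohomology lies in $\sC$.

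Since $\chi_1$ is torsion, $K_1$ is a summand of the complexification of a complex of mixed Hodge modules. So Lemma~\ref{lem:GV} applies to the finitely many simple objects of $\sC$. Its conditions hold at $\chi_2$, which is injective. They also hold at some torsion character $\psi$, because torsion characters are Zariski dense. Thus
\[
F(Q)=H^0_?(T_2,Q\otimes\sL_{T_2})\otimes_{\C[\Gamma_2]}\C[[y]]
\quad\text{and}\quad
F_0(Q)=H^0_?(T_2,Q\otimes L_\psi)
\]
are exact on $\sC$, and the analogous groups in other degrees vanish. The module $F(Q)$ is free, since it comes from a perfect complex whose fiber at $\chi_2$ lies in degree $0$. Its rank and the dimension of $F_0(Q)$ both equal the Euler characteristic of that complex. Lemma~\ref{lem:rigid} now gives $F\cong F_0\otimes\C[[y]]$.

This isomorphism is natural, so it respects the tower and the action of $\C[[x]]$. By \eqref{eq:AR},
\[
\wh M_\chi=\varprojlim F(Q_k)\cong V'[[y]],\qquad\text{where}\quad V'=\varprojlim F_0(Q_k).
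\]
By \eqref{eq:AR} again, $V'$ is the completion at $\chi_1$ of $H^i_?(T,K\otimes p^*\sL_{T_1}\otimes q^*L_\psi)$. If $\psi^N=1$, then $L_\psi$ is a summand of $[N]_*\C$, where $[N]$ is the $N$-th power map of $T_2$. Take $M'=H^i_?(T,K\otimes q^*[N]_*\Q\otimes p^*\sL_{T_1})$. For the last assertion, let $X'$ be the pullback of $[N]$.
\end{proof}

\section{Conical modules}\label{sec:conical}

\subsection{Local properties}

\begin{lemma}\label{lem:lift}
Let $\Bbbk$ be algebraically closed of characteristic zero, and let $M$ be a finitely generated $\Bbbk[[x,y]]$-module. Then $M$ is extended from a finitely generated graded $\Bbbk[x]$-module if and only if $\sum x_j\partial_{x_j}$ and all the $\partial_{y_j}$ lift to $M$. This condition passes to direct summands, and it can be checked after extending $\Bbbk$.
\end{lemma}

\begin{proof}
The lifts clearly exist for extended modules. Conversely, let $\nabla$ lift $\partial_{y_1}$. The Taylor projector $\sum_j(-y_1)^j\nabla^j/j!$ shows that $M=(\ker\nabla)[[y_1]]$ and $\ker\nabla\cong M/y_1M$, as in \cite[Section 8]{Ka}. The other derivations kill $y_1$, so their lifts descend to $M/y_1M$. By induction we may assume that there are no variables $y$.

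Let $\nabla$ lift the Euler derivation. Its generalized eigenspaces give compatible gradings of the modules $M/(x)^jM$, indexed by $\Bbbk$, in which the variables have degree one. The eigenvalues on $(x)^jM/(x)^{j+1}M$ lie in the translate by $j$ of a fixed finite set. So each eigenspace stabilizes as $j$ grows. The sum of the stable eigenspaces is a finitely generated $\Bbbk[x]$-module with completion $M$. Choosing representatives for $\Bbbk/\Z$ turns its grading into a $\Z$-grading.

A lift on $M$ induces one on a summand, by inclusion and projection. Finally, $\theta$ lifts exactly when the self-extension $M\oplus M$ with action $a(m,m')=(am,am'+\theta(a)m)$ splits. This can be checked after the faithfully flat extension of power series rings.
\end{proof}

For a finite dimensional rational vector space $H$, put $R_H=\Qb\otimes\Sym H$. We define conical graded modules over $\C\otimes\Sym H$ as in Definition~\ref{def:conical}, using the points $\xi\in\Hom(H,\C)$ and the subspaces $E_\xi=\ker\xi$. A graded $R_H$-module is conical if its complexification is. By Lemma~\ref{lem:lift}, at a $\Qb$-point a conical $A$-module or $R_H$-module has a local model over $\Qb$.

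\begin{lemma}\label{lem:models}
Every local model of a conical module, over $A$ or graded, is conical.
\end{lemma}

\begin{proof}
Let $V$ be a local model of the $A$-module $M$ at $\chi$, and put $E=E_\chi$. Finite modules over a Noetherian local ring are isomorphic if their completions are. So the analytic sheaf of $M$ is isomorphic to the pullback of $V$ at all points $\chi e^\eta$ with $\eta\in\Hom(\Gamma,\C)$ small.

Let $0\neq\xi\in\Hom(E,\C)$. Choose $\eta$ small and very general in the vector space $\{\eta:\eta|_E\in\C\xi\}$. Then $\eta|_E=\lambda\xi$ with $\lambda\neq0$. For $\gamma\notin E_\xi$ the function $\eta\mapsto\eta(\gamma)$ is nonconstant on that space, so $E_{\chi e^\eta}=E_\xi$. Thus near $\eta$ the pullback of $V$ is isomorphic to the pullback of a graded $\C\otimes\Sym E_\xi$-module. Restrict to an affine section of $\Hom(\Gamma,\C)\to\Hom(E,\C)$ through $\eta$. This gives a local model of $V$ at $\lambda\xi$, and rescaling gives one at $\xi$. For a graded module, use translation by $\eta$ in place of multiplication by $e^\eta$.
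\end{proof}

For finitely generated modules $V,W$ over a Noetherian ring, put
\begin{equation}\label{eq:add}
o(V,W)=\operatorname{coker}\big(\Hom(W,V)\otimes\Hom(V,W)\to\End V\big).
\end{equation}
This module vanishes exactly when $V$ is a summand of some $W^{\oplus r}$. Its formation commutes with flat base change, and $o(V,W\oplus W')$ is a quotient of $o(V,W)$. Being such a summand can therefore be checked on completions, and it is an open condition.

\subsection{Stratified modules}
Let $\Lambda$ be a finite set of nonzero vectors spanning $H$, taken up to scalars. A \emph{flat} is a subspace spanned by a subset of $\Lambda$. For flats $D\subset E$, let $e_{D,E}\in R_E$ be the product of the elements of $\Lambda$ lying in $E\setminus D$. Put $e_E=e_{0,E}$ and $R=R_H$.

\begin{defn}[cf.\ \cite{Gr}]
An object $P$ of $\sA_\Lambda$ consists of a finitely generated graded $R_E$-module $P_E$ for each flat $E$, together with graded $R_D$-linear maps $\alpha_{D,E}\colon P_D\to P_E[e_{D,E}^{-1}]$ for $D\subset E$. These maps are transitive, $\alpha_{E,E}$ is the identity, and they induce isomorphisms
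\[
P_D\otimes_{R_D}R_E[e_{D,E}^{-1}]\cong P_E[e_{D,E}^{-1}].
\]
Morphisms are compatible families of graded maps. We put $\Phi P=P_H$.
\end{defn}

Kernels, cokernels and tensor products are formed flat by flat. Suppose that $\Lambda'\subset\Lambda$ spans $H'\subset H$. There is an exact \emph{pullback} functor $\sA_{\Lambda'}\to\sA_\Lambda$, given by $P_E=P'_{E'}\otimes_{R_{E'}}R_E$, where $E'$ is the span of $\Lambda'\cap E$. It satisfies $\Phi P=\Phi P'\otimes_{R_{H'}}R$. Let $\sA(H)$ be the filtered colimit of the $\sA_\Lambda$ over all spanning sets. It is an abelian category, and $\Phi$ is exact on it.

Call $P$ \emph{free} if $\Phi P$ is free. Since $R_E\to R[e_{E,H}^{-1}]$ is faithfully flat, every $P_E$ is then free, so $P$ has a dual $P^\vee$. For $a\in\Z$, the modules $e_E^aR_E$ form a free object $I^a$ of rank one.

\begin{lemma}\label{lem:free}
Every object of $\sA(H)$ is a quotient of a free object.
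\end{lemma}

\begin{proof}
We use induction on $\dim H$, the case $H=0$ being trivial. Let $P\in\sA_\Lambda$.

\emph{Reduction to $P_0=0$.} For large $a$, the maps $e_E^a\alpha_{0,E}$ lift to maps $P_0\otimes e_E^aR_E\to P_E$. The failure of these lifts to commute with $\alpha_{D,E}$ is killed by a power of $e_D$. After restricting to a higher power of $I$, we get a morphism $P_0\otimes I^a\to P$. It is injective, since its source is free and it is generically an isomorphism. Its cokernel $Q$ has $Q_0=0$. If $F\to Q$ is onto with $F$ free, then $F\times_QP$ is an extension of free objects and maps onto $P$.

\emph{The case $P_0=0$.} Choose a hyperplane $H'\subset H$ containing no element of $\Lambda$, and scale the elements of $\Lambda$ into one coset of $H'$. Their nonzero differences form a set $\Lambda'$ spanning $H'$. Pull $P$ back to $\Lambda\cup\Lambda'$. The flats of this set are of two kinds: the flats $D$ of $\Lambda'$, and the spaces $D_c=D+\Q\ell$, where $c\subset\Lambda$ is a congruence class modulo $D$ and $\ell\in c$.

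We have $P_D=0$, and $P_{D_c}$ is killed by a power of $g_c=\prod_{\ell\in c}\ell$. This element is monic in $R_{D_c}=R_D[\ell]$. Hence
\[
P'_D=\bigoplus_cP_{D_c}
\]
is finitely generated over $R_D$. Let $D\subset E$ be flats of $\Lambda'$, and let $d$ be a class modulo $E$. The elements $g_c$ with $c\subset d$ become pairwise comaximal once $e_{D,E}$ is inverted, and $e_{D_c,E_d}=e_{D,E}\,g_d/g_c$. Since $R_{E_d}=R_{D_c}\otimes_{R_D}R_E$, the Chinese remainder theorem gives
\[
P_{E_d}[e_{D,E}^{-1}]=\bigoplus_{c\subset d}P_{E_d}[e_{D_c,E_d}^{-1}]\cong\bigoplus_{c\subset d}P_{D_c}\otimes_{R_D}R_E[e_{D,E}^{-1}].
\]
The summand indexed by $c$ is the $g_c$-power torsion, and on it the isomorphism is given by $\alpha_{D_c,E_d}$. So these isomorphisms are transitive, and they make $P'$ an object of $\sA_{\Lambda'}$.

The pullback of $P'$ has the value $P'_D\otimes_{R_D}R_{D_c}$ at $D_c$. Map this onto $P_{D_c}$ by projecting to the summand $c$ and multiplying. By the displayed decomposition, these maps form an epimorphism onto $P$. By induction $P'$ is a quotient of a free object, and pullback preserves free objects.
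\end{proof}

By Hilbert's syzygy theorem, every object now has a finite resolution by free objects.

\begin{prop}\label{prop:summand}
Every conical graded $R$-module $V$ is, as an $R$-module, a direct summand of $\Phi P$ for some $P\in\sA(H)$.
\end{prop}

\begin{proof}
We use induction on $\dim H$, the case $H=0$ being trivial. Let $\fm$ be the ideal of the origin, and let $U=\Spec R\setminus\{\fm\}$.

\emph{Step 1: away from the origin.} At a closed point $\xi\in U$ we have $\dim E_\xi<\dim H$. By Lemma~\ref{lem:models}, induction and pullback, the completion of $V$ at $\xi$ is a summand of the completion of some $\Phi P$. By \eqref{eq:add} and quasi-compactness, there is a single $W=\Phi P$ such that $o(V,W)$ vanishes on $U$.

\emph{Step 2: a universal approximation.} Extend $\Phi$ to ind-objects. It has a right adjoint $\Psi$, which sends a graded module $M$ to the left exact functor $P\mapsto\Hom_{\rm gr}(\Phi P,M)$. The functor $\Psi$ is exact. Indeed, let $M\to M''$ be onto. Any map $\Phi P\to M''$ lifts to $M$ after we cover $P$ by a free object, which Lemma~\ref{lem:free} allows. The counit is onto, because free modules lie in the image of $\Phi$. We obtain an exact functor $\Omega$ and a sequence
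\begin{equation}\label{eq:counit}
0\to\Omega M\to\Phi\Psi M\to M\to0 .
\end{equation}

If $M$ has finite length, consider the object with value $M$ at $H$ and $0$ at all other flats. It represents $\Psi M$, so $\Omega M=0$. If $F$ is a free object, adjunction gives $\Psi(\Phi F^\vee\otimes M)=F^\vee\otimes\Psi M$, naturally in $F$ and compatibly with the counits. Resolving an arbitrary $P$ by free objects, we obtain
\begin{equation}\label{eq:Ext}
\Ext_R^j(\Phi P,\Omega M)\cong\Omega\Ext^j_R(\Phi P,M).
\end{equation}
Take $\Phi P=R/\fm$ and $M$ finitely generated. The right side vanishes for all $j$, so all local cohomology modules $H^j_\fm(\Omega M)$ vanish. Equivalently,
\begin{equation}\label{eq:acyclic}
H^0(U,\Omega M)=\Omega M,\qquad H^j(U,\Omega M)=0\quad(j>0).
\end{equation}

\emph{Step 3: vanishing of $H^1(U,\mathcal Hom(V,\Omega V))$.} Put $V^0=V$. Generators of $\Hom(V^j,W)$ define a map $V^j\to W^{\oplus r_j}$; let $V^{j+1}$ be its cokernel. By induction on $j$, locally on $U$ each $V^j$ is a summand of a power of $W$, and this map is split injective. So on $U$ there are exact sequences
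\[
0\to\mathcal Hom(V^{j+1},\Omega V)\to\mathcal Hom(W,\Omega V)^{\oplus r_j}\to\mathcal Hom(V^j,\Omega V)\to0 .
\]
The middle terms have no higher cohomology, by \eqref{eq:Ext} and \eqref{eq:acyclic}. Therefore
\[
H^1(U,\mathcal Hom(V,\Omega V))\cong H^{1+j}(U,\mathcal Hom(V^j,\Omega V))
\]
for all $j$. The right side vanishes for $j\geq\dim H$.

\emph{Step 4: splitting.} Every map $W\to V$ is a sum of homogeneous maps, so it lifts to $\Phi\Psi V$ by adjunction. By Step 1, the sequence \eqref{eq:counit} for $V$ splits locally on $U$. By Step 3, it splits on $U$. The first equality in \eqref{eq:acyclic} gives
\[
\Phi\Psi V=V\times_{H^0(U,V)}H^0(U,\Phi\Psi V),
\]
so the splitting extends to a section $V\to\Phi\Psi V$. The target is a filtered colimit of modules $\Phi P$, and $V$ is finitely presented. Hence the section factors through some $\Phi P$.
\end{proof}

\section{Diagrams of tori}\label{sec:tori}

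In this section $\Gamma'$ is a lattice with torus $T'$, and $H=\Gamma'\otimes\Q$. Put $R=R_H$, and let $\wh R$ be the completion of $\C\otimes\Sym H$ at the origin. It is a $\Q[\Gamma']$-algebra by $t^\gamma\mapsto\exp\gamma$.

\subsection{Koszul complexes}
A finite dimensional graded left $\Wedge H^*$-module $Y$ gives a complex $Y\otimes R$. Its differential is multiplication by $\sum\epsilon_j\otimes x_j$, for dual bases $\epsilon_j$ and $x_j$. The part of $Y$ of degree $j$ is placed in cohomological degree $j$ and internal degree $-j$.

For a subspace $E\subset H$, let $\Wedge E^*\langle a\rangle$ be the exterior algebra with its unit in degree $a$. Let $\sP$ be the $\Q$-linear additive category on these modules whose morphisms are generated by
\begin{equation}\label{eq:P}
\Wedge E^*\langle a+j\rangle\to\Wedge D^*\langle a\rangle,\qquad y\mapsto y|_D\wedge\omega\qquad(D\subset E,\ \omega\in\Wedge^jD^*).
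\end{equation}
These maps are closed under composition.

\begin{lemma}\label{lem:Koszul}
Let $P^\bullet$ be a bounded complex of free objects of $\sA(H)$. In $D(R)$, the complex $\Phi P^\bullet$ is a summand of $\Tot(Y^\bullet\otimes R)$ for a bounded complex $Y^\bullet$ in $\sP$.
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $P^\bullet$ in $\sA_\Lambda$. Let $\sB$ be the abelian category of families of finitely generated graded $R_E$-modules $G_E$, indexed by flats, with transitive $R_D$-linear maps $G_D\to G_E$. Tensoring $P^\bullet$ with $I^{-a}$ multiplies $\alpha_{D,E}$ by $e_{D,E}^a$, and changes $\Phi P^\bullet$ only by a shift of grading. So we may assume that $P^\bullet$ is a complex in $\sB$. It satisfies the condition
\begin{equation}\label{eq:star}
G_D\otimes_{R_D}R_E\to G_E\ \text{ is a quasi-isomorphism after inverting }e_{D,E}.
\end{equation}

Evaluation at $E$ has an exact left adjoint $\Ind_E$. The value of $\Ind_EM$ at $E'$ is $M\otimes_{R_E}R_{E'}$ if $E\subset E'$, and $0$ otherwise. The complex $K^E=\Ind_E(\Wedge E^*\otimes R_E)$ consists of projectives. Up to shifts, it resolves $\Ind_E\Qb$.

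We claim that every $G\in D^b(\sB)$ satisfying \eqref{eq:star} lies in the triangulated subcategory generated by the $K^E\langle a\rangle$. Order the flats linearly, compatibly with inclusion, and let $E$ be the first with $G_E\not\simeq0$. The open sets $\{e_{D,E}\neq0\}$ with $D\subsetneq E$ cover the punctured spectrum of $R_E$. So $G_E$ has cohomology of finite length. Then $\Ind_EG_E$ lies in the subcategory and satisfies \eqref{eq:star}. The cone of $\Ind_EG_E\to G$ vanishes at $E$ and at all earlier flats. The claim follows by induction.

The complex $\Hom^\bullet(K^E,K^D)$, summed over internal degrees, is zero unless $D\subset E$. In that case it is the tensor product of $\Wedge D^*\otimes R_E$ with the Koszul resolution of $\Qb$ over $R_E$. So its cohomology is $\Wedge D^*$, represented by the maps \eqref{eq:P}. Thus the morphisms between the objects $K^E\langle a\rangle$ are exactly those of $\sP\otimes\Qb$, and there are no morphisms to their nonzero shifts. It follows by induction on length that totalization is fully faithful on the bounded homotopy category of these objects. Its essential image is therefore the triangulated subcategory they generate.

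Evaluating at $H$ gives $\Phi P^\bullet\simeq\Tot(Y^\bullet\otimes R)$, with $Y^\bullet$ in $\sP\otimes\Qb$. The differentials of $Y^\bullet$ are defined over a number field. Restricting scalars from that field to $\Q$ gives a complex in $\sP$ whose extension to $\Qb$ contains $Y^\bullet$ as a summand.
\end{proof}

\subsection{From complexes to diagrams}
Let $\sT$ be a small skeleton of the category of lattices $B$ with a homomorphism $\phi\colon B\to\Gamma'$. Let $\Kos(B)=\Wedge B\otimes R$ be the homological Koszul complex of $\phi$. For presheaves of $\Q$-vector spaces on $\sT$ we use the derived tensor product $\otimes^L_\sT$ with covariant functors. On a representable presheaf it is evaluation: $\Q[\Hom_\sT(-,B)]\otimes^L_\sT G=G(B)$.

\begin{lemma}\label{lem:presheaf}
Let $Y^\bullet$ be a bounded complex in $\sP$. Up to a shift, the $R$-dual of $\Tot(Y^\bullet\otimes R)$ is isomorphic to $F_\bullet\otimes^L_\sT\Kos$ for a bounded complex of presheaves $F_\bullet$.
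\end{lemma}

\begin{proof}
After a shift, all the $\Wedge E^*\langle a\rangle$ that occur have $a\geq0$. Put $F_{E,a}(B)=\Wedge^aB_\Q^*$ if $\phi(B)\subset E$, and $F_{E,a}(B)=0$ otherwise. Send \eqref{eq:P} to the map $F_{D,a}\to F_{E,a+j}$ given by $\beta\mapsto\phi^*\omega\wedge\beta$. This is a contravariant functor, so it turns $Y^\bullet$ into a complex $F_\bullet$. There is a natural $\Wedge H^*$-linear map
\begin{equation}\label{eq:pair}
\Wedge E^*\langle a\rangle\to\Hom\big(F_{E,a},\Wedge(-)_\Q^*\big)=(F_{E,a}\otimes_\sT\Wedge)^*,\qquad y\mapsto(\beta\mapsto\phi^*y\wedge\beta),
\end{equation}
where each exterior degree is taken separately. Put $\Gamma_E=\Gamma'\cap E$. For a lattice $C$, map $\Gamma_E\oplus C$ to $\Gamma'$ through the first projection. Evaluating on $\Gamma_E\oplus\Z^a$ shows that \eqref{eq:pair} is injective. It remains to show that $F_{E,a}\otimes^L_\sT\Wedge$ lies in homological degree $0$ and has dimension at most $\dim\Wedge E$.

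The presheaf $F_{E,a}$ is a summand of the presheaf $F'$ defined in the same way with $(B_\Q^*)^{\otimes a}$. Let $C_\bullet$ be the simplicial lattice $K(\Z,m)$, with $m\geq1$. The set $\Hom_\sT(B,\Gamma_E\oplus C)$ is $\Hom(B,C)$ if $\phi(B)\subset E$, and is empty otherwise. So the presheaves represented by $\Gamma_E\oplus C_\bullet^a$ form a complex of projectives whose value at such a $B$ is the rational chain complex of $K(B^*,m)^a$. Take the image of the idempotent $\prod_j(1-[p_j])$, where $p_j$ kills the $j$-th copy of $C_\bullet$. By the K\"unneth formula and the rational homology of Eilenberg--Mac Lane spaces, this summand has homology $F'$ in degree $am$, and no other homology below degree $(a+1)m$.

Tensoring the summand with $\Wedge$ gives the simplicial vector space $\Wedge E\otimes(\Wedge^{>0}C_{\bullet,\Q})^{\otimes a}$. Now $\Wedge^jC_{\bullet,\Q}$ is a summand of $C_{\bullet,\Q}^{\otimes j}$, so it has homology only in degree $jm$. Below degree $(a+1)m$ we therefore find only $\Wedge E$, in degree $am$. Letting $m$ grow shows that $F'\otimes^L_\sT\Wedge$ is $\Wedge E$ in homological degree $0$.
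\end{proof}

A \emph{finite diagram} $\Delta$ is a functor $p\mapsto B_p$ from a finite poset to $\sT$. Let
\[
\Kos(\Delta)=\Tot\Big(\bigoplus_{p_0<\dots<p_r}\Kos(B_{p_0})\Big)
\]
be the homotopy colimit of its Koszul complexes.

\begin{lemma}\label{lem:finite}
Let $F_\bullet$ be a bounded complex of presheaves such that $G=F_\bullet\otimes^L_\sT\Kos$ is perfect. Then a shift of $G$ is a summand in $D(R)$ of $\Kos(\Delta)$, for a finite diagram $\Delta$.
\end{lemma}

\begin{proof}
Assume that $F_\bullet$ lies in homological degrees $\geq0$. Let $Z$ be the simplicial presheaf associated with $F_\bullet[m]$ by the Dold--Kan correspondence. Linear extension of the identity gives a map $\Q[Z]\to F_\bullet[m]$. The rational homology of $Z(B)$ is the free graded commutative algebra on $H_*(F_\bullet(B)[m])$. So on reduced chains this map has a cone whose homology lies in degrees $\geq2m$. The same holds after tensoring with $\Kos$, which lies in degrees $\geq0$. Since $G$ is perfect, for large $m$ there is no nonzero map from $G[m]$ to that cone. Hence $G[m]$ is a summand of $\Q[Z]\otimes^L_\sT\Kos$.

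Regard $Z$ as a presheaf on the product of $\sT$ and the simplex category. It is the homotopy colimit of representables over its category of elements. So $\Q[Z]\otimes^L_\sT\Kos$ is the homotopy colimit of the complexes $\Kos(B)$ over that category. Every small category receives a homotopy cofinal functor from a poset \cite[Section 4.2.3]{Lu}. A homotopy colimit over a poset is the filtered union of those over its finite subposets. As $G[m]$ is compact in $D(R)$, its inclusion factors through one of them.
\end{proof}

\subsection{From diagrams to varieties}

\begin{lemma}\label{lem:variety}
For every finite diagram $\Delta$ there is an affine variety $X\to T'$ such that, for all $i$,
\[
H^i(X,\sL_X)\otimes\wh R\cong H^i(\Kos(\Delta)^\vee)\otimes_R\wh R,\qquad
H_i(X,\sL_X)\otimes\wh R\cong H_i(\Kos(\Delta))\otimes_R\wh R .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the poset. Put $T_p=B_p\otimes\C^*$, and choose closed embeddings $T_p\subset\C^{N_p}$. Let $Y_p\subset T'\times\prod_q\C^{N_q}$ consist of the points $(z,(a_q))$ such that $a_p\in T_p$, and such that $z$ and the $a_q$ with $q\geq p$ are the images of $a_p$. These are closed subvarieties, with $Y_p\subset Y_q$ for $p\leq q$. The projections $Y_p\to T_p$ are compatible homotopy equivalences over $T'$.

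For a chain $\sigma=(p_0<\dots<p_r)$, let $L_\sigma\subset\C^\Pi$ be the affine span of the corresponding basis vectors. Put
\[
X=\bigcup_\sigma L_\sigma\times Y_{p_0}.
\]
Replace each coordinate in $\C^\Pi$ by the positive part of its real part, and rescale so that the sum is $1$. The straight line homotopy retracts $X$ over $T'$ onto the corresponding union of real simplices. That union is the homotopy colimit of the $Y_p$, and hence of the $T_p$.

The local system $\sL_{T'}\otimes\wh R/\fm^k$ is given by the trivial bundle with connection $d\pm\sum\epsilon_j\otimes x_j$, where the $\epsilon_j$ are viewed as invariant one-forms. On $T_p$ its cohomology is computed by invariant forms. This is clear for $k=1$, and follows for all $k$ by filtering. The complex of invariant forms is $\Kos(B_p)^\vee\otimes\wh R/\fm^k$, functorially in $p$; the sign is removed by multiplying by $(-1)^j$ in degree $j$. Passing to total complexes and using \eqref{eq:AR} gives the first isomorphism. For the second, apply the same argument to the $\C$-dual local systems and dualize.
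\end{proof}

\begin{lemma}\label{lem:smooth}
Let $X\to T$ be an affine variety and let $i>n$. There is a smooth connected affine variety $U\to T$, and an integer $j$, such that $H^i(X,\sL_X)$ is a summand of $H^j(U,\sL_U)$, and $H_i(X,\sL_X)$ is a summand of $H_j(U,\sL_U)$.
\end{lemma}

\begin{proof}
Embed $X$ over $T$ as a proper closed subset of $Z=T\times\C^N$. Take a projective log resolution $(Z',D)\to(Z,X)$ which is an isomorphism over $Z\setminus X$. Since $i>n$, we have $H^i(X,\sL)\cong H^{i+1}(Z',D;\sL)$, and likewise in homology.

Let $D_1,\dots,D_r$ be the components of $D$, and let $s_j$ be the canonical section of $\sO(D_j)$. In the total space of $\bigoplus_j(\sO\oplus\sO(D_j))$, let $U'$ be defined by the equations $u_jv_j=s_j$. Locally each $s_j$ is a unit or one of a system of coordinates, so $U'$ is smooth and connected.

Choose Hermitian metrics. Then $U'$ deformation retracts over $Z'$ onto the subspace where $|u_j|=|v_j|$ for all $j$. This subspace is the fiber product of $r$ proper maps $\rho_j$, where $\rho_j$ is obtained from $Z'\times S^1\to Z'$ by collapsing the circles over $D_j$. Each $\rho_j$ has a section, so
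\begin{equation}\label{eq:conic}
R\rho_{j*}\Q\cong\Q\oplus\Q_{Z'\setminus D_j}[-1],
\end{equation}
where the second sheaf is extended by zero. By the K\"unneth formula, $R\Gamma(Z',D;\sL)[-r]$ is a summand of $R\Gamma(U',\sL)$. Dualizing over $A$ and applying the involution $t^\gamma\mapsto t^{-\gamma}$ gives the same statement for chains. Finally, $U'$ is quasi-projective. By Jouanolou's trick \cite{Jo}, there is a bundle of affine spaces $U\to U'$ with $U$ affine.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (1) is Proposition~\ref{prop:MHS}.

For (4), take $M'$ and $V'$ from Proposition~\ref{prop:move}. Since $\chi_1$ is torsion, the Euler derivation lifts to $\wh{M'}_{\chi_1}$ by Proposition~\ref{prop:MHS}. By Lemma~\ref{lem:lift}, the summand $V'$ is the completion of a graded module. That module is a local model at $\chi$.

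For (2), let $\fp$ be an associated prime with zero set $Z$. Choose $\chi\in Z$ very general, so that $t^\gamma=1$ on all of $Z$ whenever $\gamma\in\ker\chi$. Let $S$ be the component through $\chi$ of the group of characters trivial on $\ker\chi$. It is a torsion coset containing $Z$, and its ideal in $\wh\sO_\chi$ is $(x)$. Since $\wh M_\chi\cong V'[[y]]$, each associated prime of $\wh M_\chi$ is extended from $\C[[x]]$, and so lies in $(x)$. One of them contracts to $\fp$. Hence $Z\supset S$, and $Z=S$.

Choose $N$ such that each of these finitely many cosets contains a character of order dividing $N$. By Krull's intersection theorem, the support of $\bigcap_kJ_N^kM$ contains no such character. Its associated primes are among those of $M$, so it is zero.

For (3), part (2) shows that $S_0M$ is the submodule killed by $J_N^r$, for large $r$. By flatness, it is also the submodule of $\varprojlim_kM/J_N^kM$ killed by $J_N^r$. So it is the common kernel of the $r$-fold products of the $\log t^{N\gamma}$, which are morphisms of towers of MHS. Being finite dimensional, it embeds as a sub-MHS in $M/J_N^kM$ for $k\gg0$. Proposition~\ref{prop:compare} identifies this structure in the cohomological case.
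\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Each of (b) and (c) implies (d). Theorem~\ref{thm1}(4) and Lemma~\ref{lem:lift} show that (d) implies (a).

Assume (a). Let $\chi$ be a character with values in $\Qb^*$, and apply Section~\ref{sec:tori} to $\Gamma'=\ker\chi$. By Lemmas~\ref{lem:lift} and~\ref{lem:models}, $M$ has a conical local model $V$ over $R$. By Proposition~\ref{prop:summand}, $V$ is a summand of some $\Phi P$. Let $P^\bullet$ be a finite free resolution of $P$. Lemmas~\ref{lem:Koszul}, \ref{lem:presheaf} and~\ref{lem:finite} show that a shift of $(\Phi P^\bullet)^\vee$ is a summand of some $\Kos(\Delta)$. Hence $V$ is a summand of a cohomology module of $\Kos(\Delta)^\vee$.

Take $X\to T'$ from Lemma~\ref{lem:variety}, and compose with $T'\to T$. This extends the scalars of the Alexander modules along the flat map $\Q[\Gamma']\to A$. So $\wh M_\chi$ is a summand of $\wh W_\chi$, where $W$ is a cohomological Alexander module of the affine variety $X$.

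Every maximal ideal of $A$ comes from such a character. By \eqref{eq:add} and quasi-compactness, $M$ is a summand of a finite sum $\bigoplus_jH^{i_j}(X_j,\sL_{X_j})$ with $X_j$ affine. Replace each $X_j$ by its product with a torus, mapping to $T$ through $X_j$. In this way we may assume that all the $i_j$ equal one integer $i>n$. Lemma~\ref{lem:smooth}, applied to the disjoint union of the $X_j$, gives (b).

For (c), start from $(P^\bullet)^\vee$ in place of $P^\bullet$. Then $V$ is a summand of a homology module of $\Kos(\Delta)$, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Choose $\chi$ very general in the torsion coset defined by $\fp$. Then $\dim T_1=c$ and $\fp\wh\sO_\chi=(x)$. By Proposition~\ref{prop:move}, the $\fp$-power torsion of $\wh M_\chi$ is extended from a nonzero summand of $S_0M'\otimes\C$. Here $M'$ is the $i$-th cohomological Alexander module of $X'\to T_1$, with $X'$ finite \'etale over $X$.

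Let $d\leq\dim X-c$ be the dimension of a general fiber of $X'\to T_1$, and put $\mu=\min\{i-c,2d-i+c\}\leq r$. By \cite[Corollary 1.5]{EHMW}, the nonvanishing of $S_0M'$ forces $\mu\geq0$. By the same result, each logarithm of monodromy on $S_0M'$ has vanishing $e$-th power, where $e=\mu+1$ in general and $e=\lfloor\mu/2\rfloor+1$ for smooth $X'$. The $e$-th powers of rational linear forms span all forms of degree $e$. So $(x)^e$ kills the summand, and the bounds follow.

For optimality, let $\mathcal K$ be the rank two local system on $\C^*$ with nontrivial unipotent monodromy. Over a Zariski open set of values $s\in\C^*$, it occurs in two families. It is $H^1$ of the punctured nodal curves $C_s$ of \cite[Section 7]{EHMW}, an example due to Deligne. It is also $H^2$ of the smooth surfaces
\[
G_s=\{(u,v,z)\in\C^2\times\C^*:uv=(z-1)(z-s)\},
\]
because \eqref{eq:conic} gives $H^2(G_s)\cong H^1(\C^*,\{1,s\})$.

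Let $\delta$ be the prescribed dimension. Take the family with fiber $C_s^r$, or in the smooth case $G_s^{\lfloor r/2\rfloor}\times(\C^*)^{r-2\lfloor r/2\rfloor}$. Multiply the fiber by $\C^{\delta-c-r}$ if $i\leq\delta$, and by $(\mathbb P^1)^{\delta-c-r}$ if $i>\delta$. Multiply the base by $(\C^*)^{c-1}$. After shrinking the set of values $s$, we get a fibration of total dimension $\delta$ over a hypersurface complement in $T_1=(\C^*)^c$. The cohomology of its fibers in degree $i-c$ contains $\mathcal K^{\otimes r}$, respectively $\mathcal K^{\otimes\lfloor r/2\rfloor}$.

By \cite[Proposition 1.7(4)]{EHMW}, $S_0H^i$ is the largest part of this local system that extends to $T_1$. It therefore has a Jordan block of size at least $r+1$, respectively $\lfloor r/2\rfloor+1$. Including $T_1$ as a factor of $T$ gives the required example, at a prime of height $c$.
\end{proof}

\section{A non-realizable example}\label{sec:example}

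Write $A=A_1[t^{\pm1}]$, where $A_1$ is the Laurent polynomial ring in the first $n-1$ variables. The following condition is global, so completions do not detect it.

\begin{lemma}\label{lem:global}
Let $M$ be an Alexander module. There is a monic polynomial $h\in A_1[t]$, and a finitely generated $A_1$-module $W$, such that $M[h^{-1}]\cong W\otimes_{A_1}A[h^{-1}]$.
\end{lemma}

\begin{proof}
Let $g\colon X\to\C^*$ be the last coordinate of $f$. It is a locally trivial fibration outside a finite set of values \cite[Corollary 5.1]{Ve}. Let $\Sigma$ be the union of a small punctured disc about $0$ and a thin sector from $0$ to $\infty$, both avoiding those values. Put $X_\Sigma=g^{-1}(\Sigma)$.

The set $\Sigma$ is homotopy equivalent to a circle generating $\pi_1(\C^*)$. So the Alexander modules of $X_\Sigma$ are, up to a shift, those of a fiber of $g$ with respect to the other coordinates. They are finitely generated over $A_1$, and hence killed by a monic polynomial $h$. After inverting $h$, the Alexander modules of $X$ agree with those of the pair $(X,X_\Sigma)$.

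Excise the preimage of the central ray of the sector. What remains is a semialgebraic pair on which $g$ has a logarithm. There $\sL_X$ is extended from a local system of $A_1$-modules. So the homology and cohomology of the pair are extended from finitely generated $A_1$-modules.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $u,v$ be the first two variables. Let $Z=Z_1\cup Z_2\subset\Spec A_1$ be the union of the curves $v=1$ and $v=u^2$, with any remaining variables of $A_1$ set equal to $1$. The two curves meet transversally at $u=\pm1$. Put
\[
M=\big\{(g_1,g_2)\in\Q[u^{\pm1},t^{\pm1}]^2:\ g_1(1,t)=g_2(1,t),\ \ g_1(-1,t)=t\,g_2(-1,t)\big\},
\]
where $g_j$ is viewed as a function on $Z_j\times\mathbb G_m$. This is an invertible module over $\sO(Z)[t^{\pm1}]$. At each point of $Z\times\mathbb G_m$, the ideal of that scheme is generated by products of elements of $E_\chi$. So $M$ is conical.

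Suppose that $M[h^{-1}]\cong W\otimes_{A_1}A[h^{-1}]$ with $h$ monic. The ring $A[h^{-1}]$ is faithfully flat over $A_1$, so $W$ is an invertible $\sO(Z)$-module. It is obtained by gluing trivial modules on $Z_1$ and $Z_2$, by $1$ at $u=1$ and by some $\lambda\in\Q^*$ at $u=-1$. On $Z_j$ the isomorphism is multiplication by a unit $w_j$, and
\[
w_1(1,t)=w_2(1,t),\qquad\lambda\,w_1(-1,t)=t\,w_2(-1,t).
\]
Since $h$ is monic, each $w_j$ expands as a unit of $\Q[u^{\pm1}]((t^{-1}))$. Its leading coefficient is a unit of $\Q[u^{\pm1}]$, so setting $u=\pm1$ does not change its degree in $t$. The first equation gives $\deg w_1=\deg w_2$, and the second gives $\deg w_1=\deg w_2+1$. This is a contradiction. By Lemma~\ref{lem:global}, $M$ is not an Alexander module.
\end{proof}

\end{document}
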